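\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\kk}{\bm{k}}
\newcommand{\pp}{\mathfrak{p}}
\renewcommand{\Re}{\mathop{\rm Re}}

\title[Zeros of hypergeometric polynomials via a minimax principle]{Zeros of hypergeometric polynomials in several variables via a minimax principle. Applications to finite free convolution and multiple orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limit zero distribution of terminating Horn series, in any number of variables, whose real parameters grow linearly with the degree. Nothing is assumed about the location of the zeros. Under an arithmetic condition, which holds when the fractional parts of the parameters are fixed and also for almost all parameters, the zero currents converge. For slopes outside finitely many explicit hyperplanes, the potential of the limit is a minimax over the cycles in one homology class, and we obtain strong asymptotics. On these hyperplanes, where saddle points may escape to infinity, we prove convergence by means of contiguity relations.

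The results apply to the Kamp\'e de F\'eriet polynomials with arbitrary real slopes, to finite free convolutions of hypergeometric polynomials with non-real zeros, and to the Type I multiple Laguerre polynomials of the second kind.
\end{abstract}

\maketitle

\section{Introduction}

A power series in $r$ variables is hypergeometric in the sense of Horn if its coefficients are products and quotients of Pochhammer symbols whose indices are integer linear forms in the summation variables. When such a series terminates we get a \textbf{hypergeometric polynomial}. The classical orthogonal polynomials, many multiple orthogonal polynomials, and finite free convolutions of them arise in this way. A basic problem is to find where the zeros go when the degree $n$ tends to infinity and the parameters grow proportionally to $n$.

Mart\'{\i}nez-Finkelshtein, Morales and Perales \cite{MMP} studied this problem by means of finite free convolutions. For the ${}_{s+1}F_t$ polynomials, and for some Kamp\'e de F\'eriet polynomials, they computed the Cauchy transform near infinity of every weak-* limit of the zero-counting measures. For real zeros this identifies the limit; see also \cite{AFPU,JKM}. A measure on the plane, however, is not determined by its moments. Thus, for non-real zeros the method does not tell whether a limit exists or where it lives.

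The difficulty is genuine. Kuijlaars and McLaughlin \cite{KM} showed that for Laguerre polynomials with negative parameter the limit depends on how fast the parameter approaches the integers, and may fail to exist. Laguerre and Jacobi polynomials with non-classical parameters have been analyzed by the Riemann--Hilbert method \cite{KM,KMF}. For series of higher order there are results on special families and conjectures, see \cite{AB}. For multiple sums, Garoufalidis \cite{Ga} proposed a finite list of possible growth rates, and Bogdanov and Sadykov \cite{BS} studied the zero sets in fixed degree. We know of no general convergence theorem in the literature.

In this paper we prove one, for any number of summations. Call the limit of the parameters divided by $n$ their \textbf{slope}. For slopes outside finitely many hyperplanes, the \textbf{walls}, Theorem~\ref{thm:strong} writes the polynomial as a finite sum of saddle point contributions. The coefficients in this sum are Laurent polynomials, with integer coefficients, in the numbers $e^{2\pi i\gamma_j}$, where $\gamma_j$ are the parameters. This accounts for all the arithmetic sensitivity of the problem. Theorem~\ref{thm:main} then gives convergence of the zeros, with the potential of the limit expressed as a minimax. Theorem~\ref{thm:walls} extends convergence to slopes on the walls; Szeg\H{o}'s partial sums of the exponential are the simplest example of that case. For polynomials in one variable obtained by restriction to a curve, the limit lives on finitely many arcs and points (Corollary~\ref{cor:curves}).

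The tools have a long history. Bases of steepest descent cycles go back to Pham \cite{Ph}. They were used for hypergeometric integrals by Aomoto and Kita \cite{AK}, and for confluent $A$-hypergeometric functions of large argument by Esterov and Takeuchi \cite{ET}. The minimax height of a cycle, and the obstruction caused by critical points at infinity, are central in analytic combinatorics in several variables \cite{DHP,BMP}. The passage from a sum of competing exponentials to zeros is in the spirit of the Beraha--Kahane--Weiss theorem, see \cite{So}. Our contiguity relations use the $b$-functions of Saito, see \cite{Sa,SST}. What we add is an exact decomposition that is uniform in the parameters, and the use of contiguity to reach the walls without any analysis of saddle points at infinity.

We only consider real parameters. On the walls we get convergence in $\C^r$, but neither strong asymptotics nor results on restrictions to curves. Also, for some series finitely many integer values of a linear form in the parameters are excluded on the walls; there is no such exclusion for the Kamp\'e de F\'eriet series.

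\section{Preliminaries}

\subsection{Notation}

Let $T=(\C\setminus\{0\})^d$. For $a\in\Z^d$ we write $t^a=\prod t_j^{a_j}$ and $|a|=\sum a_j$; the Euclidean norm is $\|\cdot\|$. We normalize $dd^c$ so that $dd^c\log|p|$ is the current of integration over the zeros of $p$. In one variable this is the sum of the unit masses at the zeros.

We use the following facts \cite[\S 3.2]{Ho}. A sequence of plurisubharmonic functions on a domain that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ to a plurisubharmonic function. Under such convergence the gradients converge in $L^1_{\rm loc}$, the currents $dd^c$ converge weakly, and the maxima over closed polydiscs converge. In particular, if the sequence converges almost everywhere to a finite limit, then it converges in $L^1_{\rm loc}$.

\subsection{Hypergeometric polynomials}\label{sec:def}

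Fix an integer $d\times r$ matrix $G$ with columns $a_1,\dots,a_r$, a partition $\{1,\dots,d\}=I\sqcup J$, and a subset $K\subset J$. We assume the \textbf{termination condition}: there is $w\in\R^d$ such that
\begin{equation}\label{T}
w_j>0\ \ (j\in I),\qquad w_j=0\ \ (j\in J),\qquad \langle w,a_i\rangle>0\ \ (1\le i\le r).
\end{equation}
For $\gamma\in\R^d$ with $\gamma_j\in\Z$ for all $j\in I$, let
\begin{equation}\label{defP}
P_{n,\gamma}(z)=\sum_{l\in\Z_{\ge0}^r}\ \prod_{i=1}^r\frac{(nz_i)^{l_i}}{l_i!}\prod_{j=1}^d\frac{n^{k_j}}{\Gamma(k_j+1)},\qquad k=\gamma-Gl .
\end{equation}
Only those $l$ with $k_j\ge0$ for all $j\in I$ contribute. By \eqref{T}, $P_{n,\gamma}$ is a polynomial of degree $O(\|\gamma\|)$. Apart from a constant factor, the role of $n$ is to rescale $z_i$ by $n^{1-|a_i|}$.

We call $\gamma$ \textbf{admissible} if $k_j<0$ for $j\in K$ and all the $l$ just described. In that case we put
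$$
p_{n,\gamma}=P_{n,\gamma}\prod_{j\in K}\left(1-e^{2\pi i\gamma_j}\right)^{-1},
$$
extended by continuity to integer values of $\gamma_j$, $j\in K$.

Up to a constant and the signs of the variables, this is the general Horn series $\sum c_l z^l/l!$ terminated by integer parameters. Indeed, by the reflection formula, a numerator factor $(a)_{L(l)}$ corresponds to a row $L$ of $G$ with $\gamma_j=-a$. A denominator factor $(b)_{L(l)}$ corresponds to a row $-L$ with $\gamma_j=b-1$. The rows that terminate the series form $I$. The set $K$ is needed only for the rows in which $\gamma_j$ is a negative integer.

Throughout the paper $\gamma^{(n)}$ is a sequence of admissible parameters such that
$$
\gamma^{(n)}/n\to\beta\in\R^d,\qquad p_n:=p_{n,\gamma^{(n)}}\not\equiv0 .
$$
The index $n$ may run over any infinite set of positive integers.

\begin{definition}
Let $\A=(\mathrm{Id}\,|\,G)$, a $d\times(d+r)$ matrix. By \eqref{T} its columns generate a cone different from $\R^d$. The letter $\lambda$ will range over the primitive integer linear forms that are non-negative on this cone and vanish on one of its facets. The hyperplanes $\lambda=0$ are the \textbf{walls}.
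\end{definition}

\begin{definition}\label{def:type}
Let $R=\Z[\zeta_j^{\pm1}:j\in J]$ and $\zeta^{(n)}=(e^{2\pi i\gamma_j^{(n)}})_{j\in J}$. The sequence $\gamma^{(n)}$ has \textbf{type} $\pp$, where $\pp$ is a prime ideal of $R$, if for every $m\in R$,
$$
m(\zeta^{(n)})=0\ \text{ for large $n$ if } m\in\pp,\qquad |m(\zeta^{(n)})|^{1/n}\to1\ \text{ if } m\notin\pp .
$$
\end{definition}

\begin{example}\label{ex:type}
If the fractional parts of the $\gamma_j^{(n)}$ do not depend on $n$, then the sequence has a type, namely the ideal of relations of the constant vector $\zeta^{(n)}$. This includes the case $J=\emptyset$.

Next, let $K=\emptyset$ and let $\gamma^{(n)}$ be arbitrary. Then $\gamma^{(n)}+\tau$ has type $(0)$ for almost every $\tau\in\R^J$. Indeed, for $m\ne0$ the set $\{|m|<\delta\}$ has measure $O(\delta^c)$ on the unit torus, for some $c>0$, and the Borel--Cantelli lemma applies.
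\end{example}

\section{General results}

In Sections \ref{sec:saddles}--\ref{sec:limit} we assume that $\beta$ does not lie on a wall.

\subsection{Saddle points}\label{sec:saddles}

For $z\in(\C\setminus\{0\})^r$ and $t\in T$ define
$$
f_z(t)=\sum_{j=1}^d t_j+\sum_{i=1}^r z_it^{a_i},\qquad h_z(t)=\Re f_z(t)-\sum_{j=1}^d\beta_j\log|t_j| .
$$
We call $h_z$ the \textbf{height}. Let $\kk=\kk(t)=(t_1,\dots,t_d,z_1t^{a_1},\dots,z_rt^{a_r})$ be the vector of terms of $f_z$. We use the coordinates $s_j=\log t_j$ and the complete flat metric $\sum|ds_j|^2$. Then
$$
\|\nabla h_z\|=\|\A\kk-\beta\|,\qquad \|\mathrm{Hess}\,h_z\|\le C\|\kk\| .
$$
The critical points $t_\sigma$ of $h_z$ are the \textbf{saddle points}. In terms of $y_i=z_it^{a_i}$, they are given by $t=\beta-Gy\in T$ and
\begin{equation}\label{horn}
y_i=z_i\,(\beta-Gy)^{a_i},\qquad i=1,\dots,r .
\end{equation}
We write $h_\sigma(z)=h_z(t_\sigma)$. A point $z\in(\C\setminus\{0\})^r$ is \textbf{regular} if all its saddle points are non-degenerate and
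\begin{equation}\label{R1}
\liminf_{\|\kk(t)\|\to\infty}\ \|\A\kk\|/\|\kk\|>0 .
\end{equation}
Let $\Sigma\subset\C^r$ be the set of points that are not regular. Let $\mathcal T$ be the set of regular points at which two different saddle points have the same height.

\begin{lemma}\label{lem:tame}
\begin{enumerate}
\item[(i)] If $z$ is regular, there is $c>0$ such that, outside a compact subset of $T$,
\begin{equation}\label{PS}
\|\nabla h_z\|\ge c\,(1+\|\kk\|).
\end{equation}
\item[(ii)] The set $\Sigma$ is closed and is contained in an algebraic hypersurface.
\item[(iii)] Near a regular point the functions $h_\sigma$ are finite in number and pluriharmonic, and their gradients are pairwise different. Hence $\mathcal T$ has measure zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\|\nabla h_z\|/(1+\|\kk\|)\to0$ along a sequence leaving every compact set. By \eqref{R1} we may assume that $\kk\to\kk^*$, and then $\A\kk^*=\beta$. Let $v$ be a limit point of $-\log|t|/\|\log|t|\|$. This is a unit vector. It is non-negative on all columns of $\A$, and it vanishes on those at which $\kk^*$ has a non-zero entry. These columns therefore lie in a facet, so $\beta$ lies on a wall, a contradiction.

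(ii) A small change of $z$ changes $\kk$ by a small multiple of $\|\kk\|$. So \eqref{PS} persists for nearby $z$, outside the same compact set. The saddle points are finite in number and persist as well, and thus regularity is an open condition.

Suppose that \eqref{R1} fails. Then $\kk/\|\kk\|\to\kk^*\neq0$ along a sequence with $\|\kk\|\to\infty$, and $\A\kk^*=0$. Consider the convex hull of $0$ and the columns of $\A$. By the description of the orbits of a projective toric variety \cite[Ch.~5, \S1]{GKZ}, there are a face $\Delta$ of this polytope and a point $t^*\in T$ such that $\kk^*$ is proportional to $\kk(t^*)$ on the columns in $\Delta$ and is zero on the others. Moreover $0\notin\Delta$, because $1/\|\kk\|\to0$. Hence $t^*$ is a critical point of the part $f^\Delta$ of $f_z$ supported on $\Delta$. Since $f^\Delta$ is quasi-homogeneous of non-zero degree, $f^\Delta(t^*)=0$. By Bertini's theorem this cannot happen for generic coefficients. A rescaling of $t$ makes the coefficients of $t_1,\dots,t_d$ equal to $1$, so it cannot happen for generic $z$.

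Finally, \eqref{horn} defines $z$ as a rational function of $y$. The Jacobian matrix of $\log z$ is $\mathrm{diag}(1/y)+G^{\top}\mathrm{diag}(1/t)\,G$, while the Hessian of $f_z$ in the variables $s$ is $\mathrm{diag}(t)+G\,\mathrm{diag}(y)\,G^{\top}$. The two matrices are singular simultaneously. So the points $z$ with a degenerate saddle point are critical values of a rational map, and they lie in a hypersurface.

(iii) The function $h_\sigma$ is the real part of a holomorphic critical value, and $2z_i\,\partial h_\sigma/\partial z_i=y_i$. The vector $y$ determines $t=\beta-Gy$.
\end{proof}

\subsection{The cycle and its decomposition}

Let $\widetilde T$ be the covering of $T$ on which the $s_j$, $j\in J$, are single-valued. The ring $R$ acts on chains in $\widetilde T$, with $\zeta_j$ acting by $s_j\mapsto s_j-2\pi i$. This translation multiplies the closed form
$$
\omega=(2\pi i)^{-d}\,e^{nf_z(t)}\,t^{-\gamma}\,ds_1\wedge\dots\wedge ds_d
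$$
by $e^{2\pi i\gamma_j}$.

Define a cycle $\mathcal C\subset\widetilde T$ as follows. For $j\in J$, the variable $t_j$ runs over the Hankel contour formed by the unit circle and the two sides of $(-\infty,-1]$. For $j\in I$, it runs over the circle $|t_j|=\rho^{-Lw_j}$, where $\rho=2+\sum_{i\in J}|t_i|$. By \eqref{T} we can fix $L$ so large that $|t^{a_i}|\le1$ on $\mathcal C$ for all $i$. Then
\begin{equation}\label{onC}
h_z\le-\rho+O(\log\rho),\qquad \|\kk\|+\|\log|t|\|=O(\rho)\qquad\text{on }\mathcal C .
\end{equation}
Expanding the exponential, integrating over the circles, and using Hankel's formula for $1/\Gamma$ in the remaining finite sum, we get
\begin{equation}\label{integral}
P_{n,\gamma}(z)=\int_{\mathcal C}\omega .
\end{equation}

Fix a regular $z$, put $\widetilde T_c=\{h_z\le c\}\subset\widetilde T$, and choose $c_0$ below all the $h_\sigma$. Let $\mathcal C_\varrho$ be the part of $\mathcal C$ where $|t_j|\le\varrho$ for all $j\in J$. By \eqref{onC}, for large $\varrho$ these chains all define the same class
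$$
[\mathcal C]\in\mathcal H:=H_d(\widetilde T,\widetilde T_{c_0};\Z).
$$

\begin{lemma}\label{lem:morse}
The $R$-module $\mathcal H$ is free, with one generator $\Lambda_\sigma$ for each saddle point. This generator is a compact chain, formed by a small steepest descent disc through a lift of $t_\sigma$ and a part on which $h_z<h_\sigma$. For a non-critical $c>c_0$, the module $H_d(\widetilde T,\widetilde T_c)$ is the quotient of $\mathcal H$ by the $\Lambda_\sigma$ with $h_\sigma<c$, and the other homology groups of this pair vanish.
\end{lemma}

\begin{proof}
By \eqref{PS}, $h_z$ satisfies the Palais--Smale condition on the complete manifold $T$. It is pluriharmonic, so all its critical points have index $d$. By Morse theory \cite{Pa}, crossing a critical level attaches one $d$-cell for each saddle point on that level, along its descending disc; nothing changes between critical levels or above the last one. Lift this to $\widetilde T$. The homology of each step is a free $R$-module concentrated in degree $d$, so the exact sequences of the triples are short and split. In particular, the class of each descending disc lifts to a class relative to $\widetilde T_{c_0}$, which is $\Lambda_\sigma$.
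\end{proof}

For $z$ near a regular point and $\beta'$ near $\beta$, let $S_\sigma(z,\beta')$ be the critical value of $f_z-\langle\beta',s\rangle$ near the chosen lift of $t_\sigma$. Thus $\Re S_\sigma(z,\beta)=h_\sigma(z)$.

\begin{theorem}\label{thm:strong}
Let $z_0$ be regular. Then there are $m_\sigma\in R$ such that, in the module $\mathcal H$ attached to $z_0$,
$$
[\mathcal C]=\prod_{j\in K}(1-\zeta_j)\cdot\mathcal Z,\qquad \mathcal Z=\sum_\sigma m_\sigma\Lambda_\sigma .
$$
Uniformly for $z$ in a neighborhood of $z_0$,
\begin{equation}\label{strong}
p_n(z)=n^{-d/2}\sum_\sigma m_\sigma(\zeta^{(n)})\,e^{nS_\sigma(z,\gamma^{(n)}/n)}\,\big(b_\sigma(z)+o(1)\big),
\end{equation}
where the functions $b_\sigma$ are holomorphic and do not vanish.
\end{theorem}

There is no additive error in \eqref{strong}. This matters, since the numbers $m_\sigma(\zeta^{(n)})$ can be arbitrarily small.

\begin{proof}
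Let $h$ and $\kk$ correspond to $z_0$, and put $N=1+\|\kk\|+\|\log|t|\|$. If $\|z-z_0\|<\varepsilon$ and $\|\gamma/n-\beta\|<\varepsilon$, then
\begin{equation}\label{size}
|e^{nf_z}t^{-\gamma}|\le e^{n(h+C\varepsilon N)} .
\end{equation}

\emph{Step 1: integration over relative classes.} There are no saddle points in $\widetilde T_{c_0}$, so \eqref{PS} holds on all of this set, with a smaller $c$. The field $V=-\nabla h/\|\nabla h\|^2$ therefore satisfies $\|V\|\le C/(1+\|\kk\|)$ and $\|DV\|\le C$ there. Its flow $\phi_\tau$ exists for all $\tau\ge0$, and
$$
h\circ\phi_\tau=h-\tau,\qquad N\circ\phi_\tau\le N+C\tau,\qquad \|D\phi_\tau\|\le e^{C\tau}.
$$
For a piecewise smooth compact $(d-1)$-chain $Y\subset\widetilde T_{c_0}$, let $Y^\downarrow$ be the chain swept out by $\phi_\tau Y$, $\tau\ge0$. If $\varepsilon$ is small and $n$ is large, independently of $Y$, these estimates and \eqref{size} give
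\begin{equation}\label{tail}
\int_{Y^\downarrow}|\omega|\le C\,\mathrm{vol}(Y)\,\max_Y e^{n(h+C\varepsilon N)} .
\end{equation}
They also give $\int_{\phi_\tau W}\omega\to0$ as $\tau\to\infty$, for every compact $d$-chain $W\subset\widetilde T_{c_0}$.

For a relative cycle $Z$, let $\mathcal I(Z)$ be the integral of $\omega$ over $Z$ prolonged by $(\partial Z)^\downarrow$. By Stokes' theorem $\mathcal I$ vanishes on boundaries. For $W\subset\widetilde T_{c_0}$ the same theorem gives $\mathcal I(W)=\lim\int_{\phi_\tau W}\omega=0$. Thus $\mathcal I$ is defined on $\mathcal H$, and $\mathcal I(mZ)=m(e^{2\pi i\gamma})\,\mathcal I(Z)$ for $m\in R$.

The volume of $\partial\mathcal C_\varrho$ grows at most like a power of $\varrho$. So \eqref{onC} and \eqref{tail} show that, for small $\varepsilon$, the integral over $(\partial\mathcal C_\varrho)^\downarrow$ tends to $0$ as $\varrho\to\infty$. Write $[\mathcal C]=\sum m^0_\sigma\Lambda_\sigma$. By \eqref{integral} we obtain the exact identity
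\begin{equation}\label{exact}
P_{n,\gamma}(z)=\sum_\sigma m^0_\sigma(e^{2\pi i\gamma})\,\mathcal I(\Lambda_\sigma).
\end{equation}

\emph{Step 2: the saddle point contributions.} Outside its central disc, $\Lambda_\sigma$ lies in $\{h\le h_\sigma(z_0)-\delta\}$ for some $\delta>0$. By \eqref{size} and \eqref{tail}, for small $\varepsilon$ this part and its prolongation contribute $O(e^{n(h_\sigma(z_0)-\delta/2)})$. We may also assume that $\Re S_\sigma(z,\gamma/n)>h_\sigma(z_0)-\delta/4$. On the disc we use the holomorphic Morse lemma with parameters $(z,\gamma/n)$ and Laplace's method. The result is
\begin{equation}\label{laplace}
\mathcal I(\Lambda_\sigma)=n^{-d/2}e^{nS_\sigma(z,\gamma/n)}\big(b_\sigma(z)+o(1)\big)
\end{equation}
as $n\to\infty$ and $\gamma/n\to\beta$, uniformly in $z$. Here $b_\sigma$ is a non-zero constant times the inverse square root of the Hessian determinant.

\emph{Step 3: divisibility.} Fix $j\in K$ and a point $\zeta$ of the unit torus with $\zeta_j=1$. Decrease the $J$-coordinates of $\gamma^{(n)}$ by less than $1$ so that the new parameters $\widetilde\gamma^{(n)}$ have exponentials $\zeta$. By admissibility, $k_j$ is then a negative integer in every term of \eqref{defP} that could contribute, so $P_{n,\widetilde\gamma^{(n)}}\equiv0$. Take $z\notin\mathcal T$ near $z_0$. If some $m_\sigma^0(\zeta)$ were non-zero, then by \eqref{laplace} a single term would dominate \eqref{exact}, which is impossible. Hence all $m^0_\sigma$ vanish at such points $\zeta$, and so they are divisible by $1-\zeta_j$.

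This holds for each $j\in K$. Dividing \eqref{exact} by the product of these factors, and using continuity in $\gamma$ where a factor vanishes, we get \eqref{strong}.
\end{proof}

\subsection{The limit zero distribution}\label{sec:limit}

\begin{definition}\label{def:U}
Let $\pp$ be a prime ideal of $R$ and let $\mathbb K$ be the field of fractions of $R/\pp$. For regular $z$, the \textbf{minimax potential} is
$$
U_\beta(z)=\inf\big\{c:\ \mathcal Z\text{ vanishes in }H_d(\widetilde T,\widetilde T_c)\otimes_R\mathbb K\big\},
$$
where $c$ runs over the non-critical values of $h_z$.
\end{definition}

By Lemma~\ref{lem:morse}, the tensor product is the homology with local coefficients in $\mathbb K$. In other words,
$$
U_\beta(z)=\inf_{Z\sim\mathcal Z}\ \max_{t\in Z}h_z(t),
$$
over all cycles with these coefficients that represent $\mathcal Z$. When $J=\emptyset$, they are just the rational cycles homologous to a compact torus. The same lemma gives
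\begin{equation}\label{Umax}
U_\beta(z)=\max\{h_\sigma(z):m_\sigma\notin\pp\}.
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that $\beta$ does not lie on a wall and that $\gamma^{(n)}$ has type $\pp$. Then $U_\beta$ extends to a plurisubharmonic function on $\C^r$, and the following hold.
\begin{enumerate}
\item[(i)] We have $\frac1n\log|p_n|\to U_\beta$ in $L^1_{\rm loc}(\C^r)$, and locally uniformly off $\Sigma\cup\mathcal T$. In particular, the normalized zero currents $\frac1n dd^c\log|p_n|$ converge to $dd^cU_\beta$.
\item[(ii)] Near a regular point, $U_\beta$ is the maximum of some of the functions $h_\sigma$. The limit current is supported in $\Sigma\cup\mathcal T$, and off this set $y_i=2z_i\,\partial U_\beta/\partial z_i$ solves \eqref{horn}.
\item[(iii)] Every regular point outside the support of $dd^cU_\beta$ has a neighborhood that is free of zeros of $p_n$ for large $n$.
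\end{enumerate}
If $\gamma^{(n)}$ is not assumed to have a type, then near a regular point every limit point of the normalized zero currents has the form $dd^c\max_\sigma(h_\sigma+c_\sigma)$, with constants $c_\sigma\in[-\infty,0]$, not all infinite.
\end{theorem}

\begin{proof}
Put $u_n=\frac1n\log|p_n|$ and fix a regular $z_0$. For large $n$ the terms of \eqref{strong} with $m_\sigma\in\pp$ vanish. At least one term remains, because $p_n\not\equiv0$. Let $\widetilde U=\max\{h_\sigma:m_\sigma\notin\pp\}$, a function defined near $z_0$.

Since $|m_\sigma(\zeta^{(n)})|^{1/n}\to1$ for the remaining terms, the $u_n$ are uniformly bounded above near $z_0$. At points where a single function $h_\sigma$ attains the maximum, one term dominates, and so $u_n\to\widetilde U$ locally uniformly there. As $\deg p_n=O(n)$, the Bernstein--Walsh inequality shows that the $u_n$ are locally uniformly bounded above on all of $\C^r$.

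By Lemma~\ref{lem:tame} the sequence converges almost everywhere, and hence in $L^1_{\rm loc}$, to a plurisubharmonic function $u$. Near $z_0$ the plurisubharmonic functions $u$ and $\widetilde U$ agree almost everywhere, so they agree everywhere. By \eqref{Umax}, $u(z_0)=U_\beta(z_0)$. This proves (i) and (ii).

If $U_\beta$ is pluriharmonic near $z_0$, it coincides there with one of the $h_\sigma$. The other functions in the maximum are strictly smaller, by the maximum principle and Lemma~\ref{lem:tame}(iii). Thus one term of \eqref{strong} dominates, which gives (iii).

For the last assertion let $\mu_n=\max_\sigma|m_\sigma(\zeta^{(n)})|$, which is positive for large $n$. Pass to a subsequence along which $\frac1n\log(|m_\sigma(\zeta^{(n)})|/\mu_n)\to c_\sigma$ for every $\sigma$. The argument above, applied to $p_n/\mu_n$, gives the limit $\max(h_\sigma+c_\sigma)$ near $z_0$.
\end{proof}

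By the example in \cite{KM}, some arithmetic hypothesis is necessary for convergence.

\begin{corollary}\label{cor:curves}
Under the assumptions of Theorem~\ref{thm:main}, let $\varphi:\C\to\C^r$ be a polynomial map such that $E=\varphi^{-1}(\Sigma\cup\mathcal T)$ has zero area. Then
$$
\tfrac1n\log|p_n\circ\varphi|\to U_\beta\circ\varphi\quad\text{in }L^1_{\rm loc}(\C).
$$
The zero-counting measures of $p_n\circ\varphi$, divided by $n$, converge vaguely to a measure supported in $E$, and $E$ is a finite union of arcs and points.
\end{corollary}

\begin{proof}
The functions are subharmonic and locally uniformly bounded above. They converge off the closed null set $E$ to a function that is harmonic there. The set $E$ is definable in the real field with exponentiation, which is o-minimal \cite{Wi}. Having no interior, it is a finite union of arcs and points.
\end{proof}

\subsection{Slopes on the walls}

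Now let $\beta$ be arbitrary. On a wall the inequality \eqref{PS} may fail. We shall compare $p_n$ with polynomials whose slopes are close to $\beta$ but lie off the walls.

Let $\mathsf S\subset\Z^d$ be the semigroup generated by the columns of $\A$. It generates $\Z^d$ as a group. By Gordan's lemma there is $\nu\in\mathsf S$ such that $\nu+v\in\mathsf S$ for every lattice point $v$ of the cone. If $\mathsf S$ is saturated, for instance if $G$ is totally unimodular, we take $\nu=0$. For $u\in\Z^d$ put
$$
\mathsf b_u(\gamma)=\prod_\lambda\ \prod_{0\le q<\lambda(u+\nu)}\big(\lambda(\gamma)-q\big).
$$
By the choice of $\nu$, this polynomial vanishes on $\mathsf S\setminus(u+\mathsf S)$.

\begin{lemma}\label{lem:contig}
Let $u\in\Z^d$, let $D\subset\C^r$ be a closed polydisc, and let $\|\gamma\|\le C_0n$. Then
\begin{equation}\label{contig}
|\mathsf b_u(\gamma)|\,\max_D|P_{n,\gamma}|\le C\,n^{\deg\mathsf b_u}\max_D|P_{n,\gamma-u}|,
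\end{equation}
with $C$ independent of $n$ and $\gamma$.
\end{lemma}

\begin{proof}
We omit the index $n$. For $\kappa=(\kappa',\kappa'')\in\Z_{\ge0}^{d+r}$, let $[k,l]_\kappa$ be the product of the falling factorials of the entries of $(k,l)$, with lengths given by $\kappa$. Multiplying the general term of \eqref{defP} by $[k,l]_\kappa$ and summing gives $n^{|\kappa|}z^{\kappa''}P_{\gamma-\A\kappa}$. In particular, with $e_j$ the unit vectors,
$$
nP_{\gamma-e_j}=\Big(\gamma_j-\sum_iG_{ji}z_i\partial_i\Big)P_\gamma,\qquad nP_{\gamma-a_i}=\partial_iP_\gamma .
$$
Since $\deg P_\gamma=O(n)$, Bernstein's inequality gives
\begin{equation}\label{easy}
\max_D|P_{\gamma-v}|\le C_v\max_D|P_\gamma|,\qquad v\in\mathsf S .
\end{equation}

Consider the Newton expansion
$$
\mathsf b_u(k+Gl)=\sum_{|\kappa|\le\deg\mathsf b_u}c_\kappa\,[k,l]_\kappa .
$$
The coefficient $c_\kappa$ is a combination of the values $\mathsf b_u(\A\widetilde\kappa)$ with $0\le\widetilde\kappa\le\kappa$. If $\A\kappa\notin u+\mathsf S$, then the same holds for all these $\widetilde\kappa$, and so $c_\kappa=0$. In \eqref{defP} we have $k+Gl=\gamma$. Therefore
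$$
\mathsf b_u(\gamma)P_\gamma=\sum_{\A\kappa\in u+\mathsf S}c_\kappa\,n^{|\kappa|}z^{\kappa''}P_{\gamma-\A\kappa},
$$
and it remains to apply \eqref{easy} with $\gamma-u$ in place of $\gamma$.
\end{proof}

Suppose that $\gamma^{(n)}$ has a type. The number $e^{2\pi i\lambda(\gamma^{(n)})}-1$ is the value of an element of $R$ at $\zeta^{(n)}$. So either $\lambda(\gamma^{(n)})$ is an integer for all large $n$, or its distance to $\Z$ is $e^{-o(n)}$. In the first case, if moreover $\lambda(\beta)=0$, we call $\lambda$ \textbf{resonant}.

\begin{theorem}\label{thm:walls}
Let $\beta\in\R^d$ be arbitrary and let $\gamma^{(n)}$ have a type. Suppose that for each resonant $\lambda$,
$$
\text{either}\quad\lambda(\gamma^{(n)})<0\ \text{ for all large }n,\qquad\text{or}\quad\lambda(\gamma^{(n)})\ge\lambda(\nu)\ \text{ for all large }n .
$$
Choose $u\in\Z^d$, not on a wall, with $\lambda(u)<0$ in the first case and $\lambda(u)>0$ in the second; such a vector exists. Then $\frac1n\log|p_n|$ converges in $L^1_{\rm loc}(\C^r)$ to the plurisubharmonic function
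$$
U=\lim_{\varepsilon\downarrow0}U_{\beta+\varepsilon u},
$$
where the limit is also taken in $L^1_{\rm loc}$. The normalized zero currents converge to $dd^cU$. Almost everywhere, $y_i=2z_i\,\partial U/\partial z_i$ solves \eqref{horn} with the denominators cleared.
\end{theorem}

Here $U_{\beta+\varepsilon u}$ is formed after removing from $K$ the indices $j$ for which $\gamma_j^{(n)}$ is not an integer. This removal multiplies $p_n$ by a constant of modulus $e^{o(n)}$, and we assume that it has been made. If $\mathsf S$ is saturated, the hypothesis only says that the resonant integers do not oscillate between negative and non-negative values.

\begin{proof}
Let $v$ be the sum of the columns of $\A$. For a large $n$ and a small $\delta>0$, the vector $\gamma^{(n)}+\delta v$ has the required signs. A multiple of a generic nearby rational vector gives $u$.

Fix a small $\varepsilon>0$, so that $\beta+\varepsilon u$ is not on a wall. Put $M=\lfloor\varepsilon n\rfloor$ and $\gamma_{[i]}=\gamma^{(n)}+iu$ for $0\le i\le M$. We claim that for large $n$ all linear factors of
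\begin{equation}\label{factors}
\mathsf b_u(\gamma_{[i+1]})\quad\text{and}\quad\mathsf b_{-u}(\gamma_{[i]}),\qquad0\le i<M,
\end{equation}
have modulus at least $\delta_n$, where $\delta_n=e^{-o(n)}$. If $\lambda(\beta)\ne0$, the factors are of order $n$. If $\lambda(\beta)=0$ and $\lambda$ is not resonant, we use the distance to $\Z$. In the first resonant case they are negative integers. In the second they are positive integers, because $\lambda(\gamma_{[i+1]})\ge\lambda(u+\nu)$ and $\lambda(\gamma_{[i]})\ge\lambda(\nu)$.

Next, all the $\gamma_{[i]}$ are admissible. Indeed, the admissibility condition at $j\in K$, where $\gamma_j$ is an integer, says exactly that $P_{n,\gamma'}\equiv0$ for all $\gamma'$ near $\gamma$ with $\gamma'_j=\gamma_j$. Since $\mathsf b_u(\gamma_{[i+1]})\ne0$, inequality \eqref{contig} carries this property from $\gamma_{[i]}$ to $\gamma_{[i+1]}$. Translation by $u$ does not change $e^{2\pi i\gamma}$. So, by continuity, \eqref{contig} holds for the normalized polynomials $p_{n,\gamma_{[i]}}$, in both directions. In particular, none of them vanishes identically.

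Fix $\lambda$ and $q$. As $i$ varies, the corresponding factors in \eqref{factors} form an arithmetic progression with the non-zero integer step $\lambda(u)$. In increasing order, their moduli are therefore at least $\delta_n,\frac12,\frac22,\dots,\frac{M-1}2$. The product of the $M$ quotients $n/|\text{factor}|$ is at most
$$
\frac{(2n)^M}{\delta_n\,(M-1)!}=\exp\Big(n\,\varepsilon\log\frac{2e}{\varepsilon}+o(n)\Big).
$$
Iterating \eqref{contig} for $u$ and for $-u$, we obtain
$$
\limsup_{n\to\infty}\frac1n\Big|\log\max_D|p_n|-\log\max_D|p_{n,\gamma_{[M]}}|\Big|\le C_D\,\varepsilon\log\frac1\varepsilon .
$$
The sequence $\gamma_{[M]}$ has the same type as $\gamma^{(n)}$ and has slope $\beta+\varepsilon u$. By Theorem~\ref{thm:main},
$$
\limsup_{n\to\infty}\Big|\frac1n\log\max_D|p_n|-\max_DU_{\beta+\varepsilon u}\Big|\le C_D\,\varepsilon\log\frac1\varepsilon .
$$
Hence, for every closed polydisc $D$, the two quantities have the same finite limit, as $n\to\infty$ and as $\varepsilon\to0$ respectively.

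Both families of functions are thus relatively compact in $L^1_{\rm loc}$, and all their limit points have the same maximum on every polydisc. An upper semicontinuous function is determined by these maxima, so there is only one limit point. The algebraic equations pass to the limit, since along a subsequence the gradients converge almost everywhere.
\end{proof}

\section{Kamp\'e de F\'eriet polynomials and finite free convolution}

For tuples $\bm a_k\in\R^{i_k}$ and $\bm b_k\in\R^{j_k}$, $k=0,\dots,r$, consider
\begin{equation}\label{KdF}
F_n(z)=\sum_{l\in\Z_{\ge0}^r}\frac{(-n)_{|l|}(\bm a_0)_{|l|}}{(\bm b_0)_{|l|}}\prod_{k=1}^r\frac{(\bm a_k)_{l_k}}{(\bm b_k)_{l_k}}\frac{\big(n^{j_0+j_k-i_0-i_k}z_k\big)^{l_k}}{l_k!},
\end{equation}
where no denominator parameter belongs to $\{0,-1,\dots,-n\}$. Assume that the parameters depend on $n$, and that $\bm a_k/n\to\bm A_k$ and $\bm b_k/n\to\bm B_k$.

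The rows of $G$ are $\pm(1,\dots,1)$ and $\pm e_k$, so $G$ is totally unimodular. The forms $\lambda$ correspond to the minimal positive linear relations among the rows of $G$ and the vectors $-e_1,\dots,-e_r$. Append $-1$ to $\bm A_0$, and append $0$ to each $\bm B_k$ with $k\ge1$. The walls are then
\begin{equation}\label{KdFwalls}
A_k=B_k\ \ (0\le k\le r),\qquad A_0=B_1+\dots+B_r,\qquad B_0=A_1+\dots+A_r,
\end{equation}
where $A_k$ and $B_k$ stand for arbitrary entries of $\bm A_k$ and $\bm B_k$.

\begin{corollary}\label{cor:KdF}
Suppose that the fractional parts of the parameters in \eqref{KdF} do not depend on $n$.
\begin{enumerate}
\item[(i)] For all slopes, the sequence splits into finitely many subsequences along which the normalized zero currents of $F_n$ converge. The splitting is according to the signs of the integers among the $\gamma_j^{(n)}$ and the $\lambda(\gamma^{(n)})$.
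\item[(ii)] If no relation in \eqref{KdFwalls} holds, the whole sequence converges, to $dd^c$ of the minimax potential. Moreover, for almost every $c\in\C^r$ the zeros of
$$
F_n(c_1x,\dots,c_rx)\qquad\text{and of}\qquad F_n(c_1x,c_2,\dots,c_r)
$$
have a limit distribution, supported in finitely many arcs and points.
\end{enumerate}
For an arbitrary sequence of parameters having slopes, the same conclusions hold, with no splitting, after almost every fixed translation of the $\bm a_k$ and $\bm b_k$.
\end{corollary}

\begin{proof}
We use the dictionary of Section~\ref{sec:def} and Example~\ref{ex:type}. Part (i) is Theorem~\ref{thm:walls} with $\nu=0$.

Off the walls, the set $K$ does not depend on $n$ for large $n$: numerator parameters have non-zero slope, and an integer denominator parameter of slope zero is eventually positive. So (ii) follows from Theorem~\ref{thm:main} and Corollary~\ref{cor:curves}. The hypothesis of that corollary holds for almost every $c$ by Fubini's theorem.

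After a generic translation, $K=\emptyset$ and no form is resonant.
\end{proof}

By \cite[Theorems 3.1 and 3.2]{MMP}, the two polynomials in (ii) are, up to passing to the reciprocal in the first case, finite free convolutions of the form
$$
q_0\boxtimes_n(q_1\boxplus_n\dots\boxplus_nq_r)
$$
of dilated hypergeometric polynomials. Thus the corollary gives the limit zero distribution of these convolutions, whether or not the factors are real-rooted.

\begin{example}
For $r=1$ we obtain the polynomials ${}_{s+1}F_t(-n,\bm a;\bm b;n^{t-s}x)$. The walls are $A_i=0$, $B_j=-1$ and $A_i=B_j$. Equation \eqref{horn} becomes
$$
y\prod_{j=1}^t(y+B_j)=x\,(y-1)\prod_{i=1}^s(y+A_i).
$$
This is the equation found in \cite[Theorem 3.11]{MMP} for $x$ near infinity. It holds almost everywhere in the plane, and off the walls the minimax potential selects the branch at each point. The restriction $A_i\notin[-1,0)$ imposed in \cite{MMP} is not needed, if we allow part of the mass to go to infinity.
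\end{example}

\section{Type I multiple Laguerre polynomials of the second kind}

Let $\alpha>-1$ and let $c_1,\dots,c_r$ be distinct positive numbers. The Type I multiple orthogonal polynomials $\mathcal L_{\bm n,i}$ for the weights $x^\alpha e^{-c_jx}$ satisfy, up to a constant factor,
\begin{equation}\label{ML}
\mathcal L_{\bm n,i}(x)=\sum_{l}\frac{(1-n_i)_{|l|}}{(\alpha+1+|\bm n|-n_i)_{|l|}}\,\frac{(c_ix)^{l_i}}{l_i!}\prod_{j\ne i}\frac{(n_j)_{l_j}d_j^{l_j}}{l_j!},\qquad d_j=\frac{c_i}{c_i-c_j},
\end{equation}
see \cite[\S4.3]{MMP} and the references there. Let $n=|\bm n|\to\infty$, with $n_j/n\to\theta_j>0$ and $\alpha/n\to A\ge0$.

The limiting moments of the zeros were computed in \cite[\S4.3.1]{MMP}. The variance obtained there has the sign of $(A+1)c_i^{-2}-\sum_{j\ne i}\theta_j(c_i-c_j)^{-2}$, which can be negative. So in general the zeros are not real, and the moments do not determine their distribution.

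\begin{theorem}
Suppose that the fractional part of $\alpha$ does not depend on $n$; for instance, let $\alpha$ be fixed. For every $r$, every $i$, and all distinct positive $c_j$, the normalized zero-counting measures of $\mathcal L_{\bm n,i}(nx)$ converge weakly on the Riemann sphere. The limit is supported in finitely many arcs and points. In $\C$ it equals $\theta_i^{-1}dd^cU$, where $U$ is the restriction of the minimax potential. Off these arcs and points, $g=2\,\partial U/\partial x$ solves
\begin{equation}\label{MLcurve}
x=\frac{\theta_i}{g}+\frac{A+1}{c_i-g}-\sum_{j\ne i}\frac{\theta_j}{c_i-c_j-g}.
\end{equation}
\end{theorem}

\begin{proof}
Number the rows of $G$ by $0,1,\dots,r$. Row $0$ is $(1,\dots,1)$, it forms $I$, and $\gamma_0=n_i-1$. Row $i$ is $-(1,\dots,1)$, with $\gamma_i=\alpha+n-n_i$. For $j\ne0,i$, row $j$ is $e_j$, it belongs to $K$, and $\gamma_j=-n_j$. By \eqref{ML}, $\mathcal L_{\bm n,i}(nx)$ is a constant multiple of $p_n(z)$ with $z_i=-c_ix$ and $z_j=d_j$ for $j\ne i$.

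The forms $\lambda$ are $\gamma_0$, $\gamma_0+\gamma_i$, and $\gamma_j$ for $j\ne0,i$. At $\beta$ they take the non-zero values $\theta_i$, $A+1$ and $-\theta_j$. So $\beta$ is not on a wall.

Put $v=t_0/t_i$ and $d_i=1$; the numbers $d_1,\dots,d_r$ are distinct and non-zero. The entries of $\kk$ are $z_iv$, $t_j$ and $d_jt_jv$, $1\le j\le r$. After adding row $0$ to row $i$, the entries of $\A\kk$ are
$$
z_iv+\sum_{j=1}^rd_jt_jv\qquad\text{and}\qquad t_j(1+d_jv),\quad1\le j\le r .
$$
Let $x\ne0$, and suppose that $\|\kk\|\to\infty$ while $\kk/\|\kk\|\to\kk^*\in\ker\A$. For each $j$, either the entries of $\kk^*$ corresponding to $t_j$ and $d_jt_jv$ both vanish, or neither does and $v\to-1/d_j$. The second alternative can hold for at most one $j$. If it does hold, then $z_iv$ is bounded, and the first entry of $\A\kk^*$ is non-zero, a contradiction. Otherwise the vanishing of that entry forces $\kk^*=0$, again a contradiction. This proves \eqref{R1}.

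At a saddle point, $t_j(1+d_jv)$ equals $A+1$ for $j=i$ and $-\theta_j$ for $j\ne i$. Eliminating the $t_j$ and putting $g=-c_iv$ gives \eqref{MLcurve}. The saddle point is degenerate only at a critical point of the right-hand side, so all but finitely many $x$ are regular.

The derivative of the critical value with respect to $x$ is $z_iv/x=g$. It takes different values at different saddle points, so the set $E$ of Corollary~\ref{cor:curves} has zero area. That corollary gives vague convergence in $\C$, and hence weak convergence on the sphere.
\end{proof}

\section{Further examples}

The partial sums $\sum_{l\le n}(nx)^l/l!$, studied by Szeg\H{o} \cite{Sz}, correspond to $G=(1,-1)^{\top}$ and $\gamma^{(n)}=(n,-n-1)$, with $I=\{1\}$ and $K=\{2\}$. The slope lies on the wall $\lambda=\gamma_1+\gamma_2=0$, and $\lambda(\gamma^{(n)})=-1$. So they fall under the first resonant case of Theorem~\ref{thm:walls}.

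Finally, let $M$ be a complex matrix with at least two rows and two columns, whose first row and first column consist of ones. Let $M^{\bm r,\bm c}$ be the square matrix obtained by repeating row $i$ of $M$ $r_i$ times and column $j$ $c_j$ times. Then
$$
\frac{\operatorname{per}M^{\bm r,\bm c}}{\bm r!\,\bm c!}=\sum_k\prod_{i,j}\frac{M_{ij}^{k_{ij}}}{k_{ij}!},
$$
where the sum is over the non-negative integer matrices with margins $\bm r$ and $\bm c$. This is a polynomial of the form \eqref{defP} in the remaining entries of $M$, with $J=\emptyset$. The walls are given by the vanishing of a margin.

Suppose that $\bm r/n$ and $\bm c/n$ have limits with positive entries. By Theorem~\ref{thm:main}, with no arithmetic hypothesis,
$$
\frac1n\log\left|\frac{n^{|\bm r|}\operatorname{per}M^{\bm r,\bm c}}{\bm r!\,\bm c!}\right|\longrightarrow U_\beta(M)
$$
for every $M$ outside the null set $\Sigma\cup\mathcal T$. The saddle points are the complex diagonal scalings of $M$ with the limiting margins, as in the saddle point approximation of Shchesnovich \cite{Sh}. The minimax potential determines which of them gives the growth of the permanent.

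\begin{thebibliography}{99}

\bibitem{AB} A. Abathun and R. B\o gvad, \emph{Asymptotic distribution of zeros of a certain class of hypergeometric polynomials}, Comput. Methods Funct. Theory 16 (2016).

\bibitem{AK} K. Aomoto and M. Kita, \emph{Theory of Hypergeometric Functions}, Springer, 2011.

\bibitem{AFPU} O. Arizmendi, K. Fujie, D. Perales and Y. Ueda, \emph{$S$-transform in finite free probability}, arXiv:2408.09337.

\bibitem{BMP} Y. Baryshnikov, S. Melczer and R. Pemantle, \emph{Stationary points at infinity for analytic combinatorics}, arXiv:1905.05250.

\bibitem{BS} D. V. Bogdanov and T. M. Sadykov, \emph{Hypergeometric polynomials are optimal}, arXiv:1506.00503.

\bibitem{DHP} T. DeVries, J. van der Hoeven and R. Pemantle, \emph{Automatic asymptotics for coefficients of smooth, bivariate rational functions}, arXiv:1108.1209.

\bibitem{ET} A. Esterov and K. Takeuchi, \emph{Confluent $A$-hypergeometric functions and rapid decay homology cycles}, arXiv:1107.0402.

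\bibitem{Ga} S. Garoufalidis, \emph{An ansatz for the asymptotics of hypergeometric multisums}, arXiv:0706.0722.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem{Ho} L. H\"ormander, \emph{Notions of Convexity}, Birkh\"auser, 1994.

\bibitem{JKM} J. Jalowy, Z. Kabluchko and A. Marynych, \emph{Zeros and exponential profiles of polynomials I}, arXiv:2504.11593.

\bibitem{KMF} A. B. J. Kuijlaars and A. Mart\'{\i}nez-Finkelshtein, \emph{Strong asymptotics for Jacobi polynomials with varying nonstandard parameters}, J. Anal. Math. 94 (2004).

\bibitem{KM} A. B. J. Kuijlaars and K. T.-R. McLaughlin, \emph{Asymptotic zero behavior of Laguerre polynomials with negative parameter}, Constr. Approx. 20 (2004).

\bibitem{MMP} A. Mart\'{\i}nez-Finkelshtein, R. Morales and D. Perales, \emph{Zeros of generalized hypergeometric polynomials via finite free convolution. Applications to multiple orthogonality}, arXiv:2404.11479.

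\bibitem{Pa} R. S. Palais, \emph{Morse theory on Hilbert manifolds}, Topology 2 (1963).

\bibitem{Ph} F. Pham, \emph{Vanishing homologies and the $n$ variable saddlepoint method}, Proc. Sympos. Pure Math. 40, Part 2 (1983).

\bibitem{Sa} M. Saito, \emph{Parameter shift in normal generalized hypergeometric systems}, Tohoku Math. J. 44 (1992).

\bibitem{SST} M. Saito, B. Sturmfels and N. Takayama, \emph{Hypergeometric polynomials and integer programming}, Compositio Math. 115 (1999).

\bibitem{Sh} V. S. Shchesnovich, \emph{Asymptotic evaluation of bosonic probability amplitudes in linear unitary networks in the case of large number of bosons}, Int. J. Quantum Inf. 11 (2013).

\bibitem{So} A. D. Sokal, \emph{Chromatic roots are dense in the whole complex plane}, Combin. Probab. Comput. 13 (2004).

\bibitem{Sz} G. Szeg\H{o}, \emph{\"Uber eine Eigenschaft der Exponentialreihe}, Sitzungsber. Berl. Math. Ges. 23 (1924).

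\bibitem{Wi} A. J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. 9 (1996).

\end{thebibliography}

\end{document}
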